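\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Tilted interfaces, blocking measures, and the exclusion process in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study stationary measures of the asymmetric exclusion process on $\Z^d$, $d\ge2$, for finite range kernels with nonzero drift which are symmetric except along one line. The basic example is the planar nearest-neighbor process driven along an axis. A \emph{profile measure} with normal $v$ describes an empty half-space facing a full one across a hyperplane orthogonal to $v$. Bramson and Liggett left open which normals occur. For these kernels, their product measures account for at most one.

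We solve the problem for this class in every dimension $d\ge 2$. In particular:
\begin{itemize}
\item A stationary profile measure with normal $v$ exists if and only if the drift has positive inner product with $v$;
\item For each such $v$, rational or not, the stationary profile measures are exactly the mixtures of a continuous one-parameter family of extremal stationary measures;
\item Apart from at most one direction $v$, none of these is a product measure. Hence the nearest-neighbor process on $\Z^2$ has extremal stationary measures which are not products.
\end{itemize}
The proof combines an entropy estimate, a linear equation with conservative noise for the height of the interface, and couplings.
\end{abstract}

\tableofcontents

\section{Introduction}

The stationary measures of the exclusion process have been studied since the model was introduced by Spitzer \cite{spitzer}. For an irreducible translation invariant kernel on $\Z^d$, the translation invariant ones are the mixtures of Bernoulli measures, and for a symmetric kernel there are no others \cite[Chapter VIII]{ips}. A drift changes the picture, because it can pack the particles into a half-space.

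In dimension one this is well understood. Liggett \cite{coupling} treated the nearest-neighbor case, where the additional extremal measures are \emph{blocking measures}, carried by the finite perturbations of a step. Ferrari, Lebowitz and Speer \cite{fls} constructed blocking measures for some kernels with no explicit formula, and Bramson and Mountford \cite{bm} did so for all finite range kernels with positive drift. Bramson, Liggett and Mountford \cite{blm} then classified the stationary measures. Systems made of finitely many copies of $\Z$ are studied in \cite{abbs}.

The closest earlier work in higher dimension is that of Bramson and Liggett \cite{bl}. They introduced \emph{$v$-profile measures}, which depend on the position $x$ only through $\ip xv$ and whose density goes from $0$ to $1$. They determined the stationary product measures, which give profile measures for finitely many directions $v$. They also found an obstruction, under a summability hypothesis, when the drift $m$ satisfies $\ip mv\le0$. Their work leaves open whether the other directions with $\ip mv>0$ occur, and whether an extremal stationary measure in dimension $d\ge2$ can fail to be a product. We know of no published answer to either question.

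The difficulty which is absent in dimension one is that an infinite interface may be rough. It can be sharp at every place while its position fluctuates without bound, in which case the only limits seen from the origin are the empty and the full configuration. For a line in the plane this is the usual behavior, for example in the Ising model.

Here we answer both questions for \emph{axial} kernels, those with nonzero drift which are symmetric off a line (Theorem~\ref{main}). For such kernels the numbers of particles on the lines parallel to the drift solve a discrete heat equation with noise. The noise only moves mass between nearby lines, so it vanishes at long wavelengths to the same order as the restoring force. Its intensity is bounded because the two bulk phases are frozen. As a result the interface stays localized, even in the plane.

The other tools are adaptations of known ones: the entropy method of \cite{gpv}, the coupling of \cite{coupling}, the microscopic entropy inequality of \cite{rez}, and the description of many exclusion processes at once by a biased sorting process, as in \cite{bbhm}. We do not settle existence for kernels whose asymmetry involves several independent directions, and we do not classify stationary measures which are not profile measures.

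\subsubsection*{Outline}
\begin{itemize}
\item In Section~\ref{setting} we define the sorting process, profile measures and axial kernels, and we derive the equation for the heights.
\item In Section~\ref{results} we state the main theorem and prove it. Sections~\ref{secact} and~\ref{secfront} show that a flat interface stays localized. Section~\ref{seclabel} constructs the stationary measures, and Section~\ref{secext} proves that they are extremal and that their mixtures exhaust the stationary profile measures.
\item In Section~\ref{examples} we specialize to the nearest-neighbor process, and to a kernel with no product profile measure at all.
\item Appendix~\ref{appendix} collects the standard facts that we use.
\end{itemize}

\section{The sorting process}\label{setting}

Let $d\ge2$. A \emph{kernel} is a finitely supported function $p:\Z^d\to[0,\infty)$ with $p(0)=0$, and its \emph{drift} is $m=\sum_z z\,p(z)$. All kernels are assumed \emph{irreducible}: for every $x\in\Z^d$, either $x$ or $-x$ is a sum of elements of $\supp p$.

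For each $x$ and $z$, place \emph{arrows} $x\to x+z$ at the times of an independent Poisson process of rate $p(z)$. An arrow $x\to x'$ acts on a field of \emph{labels} $\ell:\Z^d\to[-\infty,\infty]$ by putting the smaller of $\ell(x),\ell(x')$ at $x$ and the larger at $x'$. This defines the \emph{sorting process} (see Appendix~\ref{graphical}). On fields with values in $\{0,1\}$, which we call \emph{configurations}, it is the exclusion process. The Bernoulli measures are stationary for it \cite[Chapter VIII]{ips}.

The dynamics preserves the pointwise order of fields, and it commutes with nondecreasing functions of the labels. In particular, for each $\theta\in\R$,
\[
\eta^\theta_t(x):=1\{\ell_t(x)>\theta\}
\]
is an exclusion process. Several fields are always coupled by using the same arrows, and $\gen$ denotes the generator of the process under consideration.

Given configurations $\eta,\zeta$, write $u=|\eta-\zeta|$. Let $o_z(x)$ be the indicator that $x$ and $x+z$ carry \emph{opposite discrepancies}, meaning that $\eta-\zeta$ is $1$ at one of them and $-1$ at the other. Let $j_z(x)$ be the change in $u(x+z)$ caused by an arrow $x\to x+z$. Checking the cases shows that this arrow changes $u(x)$ by $-j_z(x)-2o_z(x)$, that $|j_z(x)|\le\min\{1,u(x)+u(x+z)\}$, and that
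\begin{equation}\label{flux}
j_z(x)=(1-2\eta(x))\,\zeta(x)\,(1-\zeta(x+z))\qquad\text{if }\eta(x)=\eta(x+z).
\end{equation}

\subsection{Profile measures}

Write $(T_x\eta)(x')=\eta(x'+x)$, and use the same symbol for the induced action on measures. We state the notion of \cite{bl} in a form which covers rational and irrational directions together.

\begin{definition}
Let $v\in\R^d\setminus\{0\}$. A probability measure $\mu$ on $\{0,1\}^{\Z^d}$ is a \emph{$v$-profile measure} if there is a weakly continuous family of probability measures $(\mu^t)_{t\in\R}$ such that
\begin{itemize}
\item $T_x\mu=\mu^{\ip xv}$ for all $x\in\Z^d$;
\item $\mu^t(\eta(0)=1)$ tends to $0$ as $t\to-\infty$, and to $1$ as $t\to+\infty$.
\end{itemize}
\end{definition}

If $\mu$ is stationary, we may and do assume that every $\mu^t$ is stationary and that $T_x\mu^t=\mu^{t+\ip xv}$. When the group $\{\ip xv:x\in\Z^d\}$ is dense this follows by continuity. When it is discrete, we redefine the family by linear interpolation between the points of the group.

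\subsection{Axial kernels and heights}\label{heights}

\begin{definition}
A kernel is \emph{axial} if $m\ne0$ and there is a line through the origin, the \emph{axis}, such that $p(z)=p(-z)$ for all $z$ off the axis.
\end{definition}

From now on $p$ is axial. After a change of basis of $\Z^d$, the axis is spanned by $e=(1,0,\dots,0)$ and $m=m_1e$ with $m_1>0$. We write sites as $x=(i,y)$ with $y\in\Z^{d-1}$, and call $\Z\times\{y\}$ the \emph{column} $y$. The projection of $z$ to $\Z^{d-1}$ is $\bar z$. Define
\[
\Delta\varphi(x)=\sum_{z:\,\bar z\ne0}p(z)\big(\varphi(x+z)-\varphi(x)\big),
\qquad
Q\beta(y)=\sum_{z}p(z)\big(\beta(y+\bar z)-\beta(y)\big).
\]
Both operators are symmetric, and $Q$ generates an irreducible random walk on $\Z^{d-1}$.

Between two sites in different columns, the two opposite arrows have the same rate. One puts the minimum at $x$ and the other the maximum, and neither increases the sum of $u$ over the two sites. Therefore
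\begin{equation}\label{offaxis}
\text{the arrows between columns contribute $\Delta\eta(x)$ to $\gen\eta(x)$, and at most $\Delta u(x)$ to $\gen u(x)$.}
\end{equation}

Every $v$ with $\ip mv>0$ is a positive multiple of some $(1,w)$ with $w\in\R^{d-1}$. Fix $v=(1,w)$. The positive constants $C,c$ below depend only on $p$ and on an upper bound for $|w|$. We start the sorting process from
\begin{equation}\label{flat}
\ell_0(x)=\ip xv+U_x ,
\end{equation}
where the $U_x$ are independent and uniform on $(-\frac12,\frac12)$. The law of $\ell_t$ is invariant under the maps
\[
(S_x\ell)(x')=\ell(x'+x)-\ip xv ,\qquad x\in\Z^d .
\]
Let $\tau$ be an independent exponential time of rate $\lambda\in(0,1]$. The bound on the speed of propagation in Appendix~\ref{graphical} gives
\begin{equation}\label{tails}
\P(|\ell_t(0)|\ge s)\le Ce^{Ct-cs},\qquad \P(|\ell_\tau(0)|\ge s)\le Ce^{-c\lambda s}.
\end{equation}
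Our main task is to prove that $\ell_\tau(0)$ stays tight as $\lambda\to0$.

Put $r(s)=\P(s+U_0>0)$, and note that $\sum_{i\in\Z}\big(r(i+s)-r(i+s')\big)=s-s'$. The \emph{height} and the \emph{activity} of the column $y$ at level $\theta$ are
\[
H^\theta_t(y)=\sum_{x\in\Z\times\{y\}}\big(\eta^\theta_t(x)-r(\ip xv-\theta)\big),
\qquad
D^\theta_{z,t}(y)=\sum_{x\in\Z\times\{y\}}\big|\eta^\theta_t(x+z)-\eta^\theta_t(x)\big| .
\]
By \eqref{tails} these sums converge in $L^1$, uniformly in $y$ and for bounded $t$.

\begin{lemma}\label{heat}
We have $\E H_t^\theta(y)=0$. If $\beta:\Z^{d-1}\to\R$ is finitely supported and $\beta_s=e^{sQ}\beta$, then
\[
\E\Big(\sum_y\beta(y)H^\theta_t(y)\Big)^2\le\|\beta\|_2^2+\int_0^t\sum_{y,z}p(z)\,\E D^\theta_{z,s}(y)\,\big(\beta_{t-s}(y+\bar z)-\beta_{t-s}(y)\big)^2\,ds .
\]
\end{lemma}

\begin{proof}
We omit $\theta$. A jump along the axis changes no height. A jump by $z$ out of the column $y$ moves one unit of height from $y$ to $y+\bar z$, and such jumps occur at rate at most $p(z)D_{z,t}(y)$. By \eqref{offaxis}, the drift of $H_t(y)$ is
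\[
\sum_{x\in\Z\times\{y\}}\Delta\eta_t(x)=\sum_{z:\,\bar z\neq0}p(z)\big(H_t(y+\bar z)-H_t(y)+\ip zv\big)=QH_t(y),
\]
since the terms $\ip zv$ cancel by symmetry. The expected jump rates are bounded uniformly in $y$ and $\beta_s$ is summable. Hence $s\mapsto\sum_y\beta_{t-s}(y)H_s(y)$ is a square integrable martingale on $[0,t]$, whose expected quadratic variation is at most the integral in the statement. Finally, the $H_0(y)$ are independent, centered and bounded by $1$, and $\|\beta_t\|_2\le\|\beta\|_2$.
\end{proof}

For $a<b$, let $n_y(a,b)$ be the number of sites of the column $y$ whose label lies in $(a,b]$. At every time,
\begin{equation}\label{count}
n_y(a,b)=b-a+H^a(y)-H^b(y),\qquad\text{so that}\qquad\E\, n_y(a,b)=b-a .
\end{equation}

\section{Main results}\label{results}

\begin{theorem}\label{main}
Let $p$ be an axial kernel on $\Z^d$, $d\ge2$, and let $v\ne0$.
\begin{enumerate}
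\item A stationary $v$-profile measure exists if and only if $\ip mv>0$.
\end{enumerate}
In that case, normalize $v=(1,w)$. There is a weakly continuous, stochastically decreasing family $(\mu_\theta)_{\theta\in\R}$ of distinct stationary $v$-profile measures, with $T_x\mu_\theta=\mu_{\theta-\ip xv}$, such that the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item Under $\mu_\theta$, almost surely every column differs from the step $1\{i>0\}$ at finitely many sites.
\item Each $\mu_\theta$ is extremal among all stationary measures.
\item The stationary $v$-profile measures are exactly the mixtures $\int\mu_\theta\,\pi(d\theta)$, where $\pi$ is a probability measure on $\R$.
\item If $\ip zv\ne0$ for some $z\in\supp p$ off the axis, then no stationary $v$-profile measure is a product measure. This condition fails for at most one $w$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Until the end of Section~\ref{secfront}, the process starts from \eqref{flat}.

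\subsection{The activity of the interface}\label{secact}

We first bound the intensity of the noise in Lemma~\ref{heat}.

\begin{proposition}\label{activity}
For all $\lambda\in(0,1]$ and all $\theta,y,z$, we have $\E D^\theta_{z,\tau}(y)\le C|z|$.
\end{proposition}

Informally, an interface produces a bounded amount of entropy per column. A very active interface would then be nearly exchangeable locally, so it would carry a large current in the direction of $m$, and this current would make it thinner. To work with a countable state space, we make the argument on a cylinder.

\begin{lemma}\label{gradient}
For $z\in\supp p$ and $\lambda\in(0,1]$, we have $\E|\ell_\tau(z)-\ell_\tau(0)|\le C$.
\end{lemma}

\begin{proof}
Let $n$ be large, and suppose first that $nw\in\Z^{d-1}$. Let
\[
G=\Z^d\big/\{(-\ip wy,y):y\in n\Z^{d-1}\}.
\]
This cylinder has $N=n^{d-1}$ columns, and $\ip xv$ is well defined on it. Run the process on $G$ from \eqref{flat}. The bounds \eqref{tails} still hold. Fix $\theta$. Then $\eta^\theta_t$ is a nonexplosive Markov chain on the countable set of configurations which differ from $1\{\ip xv>\theta\}$ at finitely many sites. Let $q(\eta,\eta')$ be its jump rates, and let $f_0$ and $f$ be its laws at times $0$ and $\tau$. The total jump rate is $f$-integrable by \eqref{tails}, so Dynkin's formula gives, for bounded $g$,
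\begin{equation}\label{resolvent}
\sum_\eta f(\eta)\,\gen g(\eta)=\lambda\sum_\eta\big(f(\eta)-f_0(\eta)\big)g(\eta).
\end{equation}
Comparing a state $\eta$ with the function $r(\ip xv-\theta)$, we get
\begin{equation}\label{telescope}
\sum_{x\in G}\big(\eta(x+z)-\eta(x)\big)=N\ip zv ,
\qquad\text{hence}\qquad
\sum_{\eta'}\big(q(\eta',\eta)-q(\eta,\eta')\big)=N\ip mv .
\end{equation}

\emph{Entropy.} The entropy $\mathrm{Ent}(f)=-\sum f\log f$ is at most the sum of the entropies of the coordinates. A coordinate which differs from a fixed value with probability $\delta$ has entropy at most $2\sqrt\delta$. So \eqref{tails} gives $\lambda\,\mathrm{Ent}(f)\le CN$. Apply \eqref{resolvent} to $g=\log(f+\varepsilon)$ and use $\log s\le2(\sqrt s-1)$:
\[
2\sum_{\eta,\eta'}q(\eta,\eta')f(\eta)\left(\sqrt{\frac{f(\eta')+\varepsilon}{f(\eta)+\varepsilon}}-1\right)\ge-\lambda\,\mathrm{Ent}(f)-\lambda\log(1+\varepsilon).
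\]
The summands are dominated by $2q(\eta,\eta')(f(\eta)+f(\eta'))$, which is summable. Letting $\varepsilon\to0$ and using \eqref{telescope}, we obtain
\begin{equation}\label{dirichlet}
\sum_{\eta,\eta'}q(\eta,\eta')\big(\sqrt{f(\eta')}-\sqrt{f(\eta)}\big)^2\le N\ip mv+\lambda\,\mathrm{Ent}(f)\le CN .
\end{equation}

\emph{Comparison of directions.} Let $\sigma_{x,x'}$ exchange the coordinates $x$ and $x'$, and let $h(x,x')$ be the $\ell^2$ norm of $\sqrt f\circ\sigma_{x,x'}-\sqrt f$. The left side of \eqref{dirichlet} equals $\frac12\sum_{x,z}p(z)h(x,x+z)^2$. Fix $z\in\supp p$. Since $\supp p$ generates $\Z^d$, the exchange $\sigma_{x+z,x+e}$ is a product of boundedly many exchanges along steps in $\pm\supp p$, at fixed positions relative to $x$. Exchanges act isometrically on $\ell^2$, so
\[
\sum_x h(x+z,x+e)^2\le CN .
\]
Moreover, $\sigma_{x+z,x+e}$ maps the event $\{\eta(x)\ne\eta(x+z)\}$ onto $\{\eta(x)\ne\eta(x+e)\}$. The square roots of their probabilities thus differ by at most $h(x+z,x+e)$. Put
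\[
A_z=\frac1N\sum_{x\in G}f\big(\eta(x)\ne\eta(x+z)\big)<\infty .
\]
Minkowski's inequality gives $|\sqrt{A_z}-\sqrt{A_e}|\le C$, and so
\begin{equation}\label{compare}
|A_z-A_e|\le C\big(1+\sqrt{A_e}\big).
\end{equation}

\emph{Current.} Consider the nonnegative function
\[
g(\eta)=\sum_{x\in G}\big(\ip xv-\theta\big)\big(1\{\ip xv>\theta\}-\eta(x)\big).
\]
Its mean under $f_0$ is at most $N$. Formula \eqref{resolvent} holds for it, by summing over $x$ and using \eqref{tails}. A jump by $z$ changes $g$ by $-\ip zv$, and by \eqref{telescope} the mean number of available jumps by $z$ is $\frac N2(A_z-\ip zv)$. Hence
\[
\sum_zp(z)\ip zv\big(A_z-\ip zv\big)\le2 .
\]
Together with \eqref{compare}, this gives $\ip mv A_e\le C(1+\sqrt{A_e})$. Since $\ip mv=m_1>0$, we conclude that $A_e\le C$, and then $A_z\le C$.

By invariance under the $S_x$, the integral of $A_z$ over $\theta\in[0,1]$ is $\E|\ell_\tau(z)-\ell_\tau(0)|$. This proves the bound on $G$. For the process on $\Z^d$ and arbitrary $w$, choose $w_n\in\frac1n\Z^{d-1}$ converging to $w$. Boxes of side less than $n$ embed in the $n$-th cylinder. By Appendix~\ref{graphical}, for fixed $\lambda$ the law of $(\ell_\tau(0),\ell_\tau(z))$ on the cylinders converges to its law on $\Z^d$. Fatou's lemma finishes the proof.
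\end{proof}

\begin{proof}[Proof of Proposition~\ref{activity}]
Let $z\in\supp p$. The function $\theta\mapsto\E D^\theta_{z,\tau}(y)$ has period $1$, and its integral over a period is $\E|\ell_\tau(z)-\ell_\tau(0)|\le C$. By \eqref{count} it is $2$-Lipschitz, so it is bounded by $C+2$. A general $z$ is a sum of at most $C|z|$ elements of $\pm\supp p$, and the triangle inequality applies.
\end{proof}

\begin{corollary}\label{variance}
For all $\lambda\in(0,1]$, all $\theta$ and all finitely supported $\beta$,
\[
\E\Big(\sum_y\beta(y)H^\theta_\tau(y)\Big)^2\le C\|\beta\|_2^2 .
\]
\end{corollary}

\begin{proof}
Integrate the bound of Lemma~\ref{heat} against $\lambda e^{-\lambda t}dt$. The convolution becomes
\[
\sum_{y,z}p(z)\,\E D^\theta_{z,\tau}(y)\int_0^\infty e^{-\lambda s}\big(\beta_s(y+\bar z)-\beta_s(y)\big)^2ds .
\]
Now use Proposition~\ref{activity} and the identity
\[
\sum_{y,z}p(z)\big(\beta_s(y+\bar z)-\beta_s(y)\big)^2=-\frac{d}{ds}\|\beta_s\|_2^2 . \qedhere
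\]
\end{proof}

Only gradients of $\beta_s$ appear in this computation, because the noise is conservative. This is why no transience of $Q$ is needed.

\subsection{Inverted fronts and tightness}\label{secfront}

A column with bounded height and bounded activity can still be far from a step, if it contains a long run of particles followed by a long run of holes. We now show that this is unlikely, because such a front dissolves. In this section $\theta=0$, and we write $\sigma(i)=\eta_\tau(i,0)$.

\begin{lemma}\label{front}
For a positive integer $L$, let $F_L$ be the event that there are integers $a<b$ with $b-a\le L^{11/10}$ such that $\sigma=1$ on $[a-L,a]$ and $\sigma=0$ on $[b,b+L]$. If $\lambda\le L^{-2/3}$, then $\P(F_L)\le CL^{-1/15}$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Put $T=L^{2/3}$, and in this proof write $\eta_s$ for $\eta_{\tau+s}$. For $0\le s\le T$, the law of $\tau+s$ is at most $3$ times the law of $\tau$. So Proposition~\ref{activity} also holds at time $\tau+s$, with a larger constant. It bounds the expected number of jumps into or out of a column, and the expected number of disagreements between two columns. Therefore the distances $d_s(y)=\sum_i|\eta_s(i,y)-\sigma(i)|$ satisfy
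\begin{equation}\label{drift}
\E\, d_s(y)\le C(s+|y|),\qquad 0\le s\le T .
\end{equation}

On $F_L$, choose $a,b$ as measurable functions of $\sigma$. Let $\alpha$ equal $1$ on $[a,b]$, vanish outside $[a-L,b+L]$, and be affine on the two intervals in between. Let $\beta$ be a probability vector supported in $\{|y|\le T\}$, obtained by sampling a fixed smooth bump function at scale $T$. Set $\varphi(i,y)=\alpha(i)\beta(y)$. The first and second differences of $\alpha$ have $\ell^1$ norms $O(1)$ and $O(1/L)$, and those of $\beta$ have norms $O(1/T)$ and $O(1/T^2)$. Since $\Delta$ is symmetric,
\begin{equation}\label{laplace}
\sum_x|\Delta\varphi(x)|\le C\big(L^{11/10}T^{-2}+T^{-1}+L^{-1}\big)\le CL^{-7/30}.
\end{equation}

At time $\tau$, start a second exclusion process $\zeta$ from an independent Bernoulli$(\frac12)$ configuration. Given $\eta_0$, each $\zeta_s$ is Bernoulli$(\frac12)$. On $F_L$, define
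\[
V_s=\sum_x\varphi(x)\big(|\eta_s(x)-\zeta_s(x)|-\tfrac12\big)=\sum_x\varphi(x)\big(2\eta_s(x)-1\big)\big(\tfrac12-\zeta_s(x)\big).
\]
We will show that $V$ has a negative drift of order one and yet stays small.

By \eqref{offaxis} and $\varphi\ge0$,
\begin{equation}\label{kruzhkov}
\gen V\le\sum_x|\Delta\varphi(x)|+\sum_{k\in\Z}p(ke)\sum_{i,y}\beta(y)\big(\alpha(i+k)-\alpha(i)\big)\,j_{ke}(i,y).
\end{equation}
Fix $k$ with $p(ke)>0$. Apart from $O(1)$ values of $i$, which contribute $O(1/L)$, a nonzero term has both $i$ and $i+k$ in $[a-L,a]$, or both in $[b,b+L]$. There are $2L+O(1)$ such $i$, and for each of them
\[
\sigma(i)=\sigma(i+k),\qquad\big(\alpha(i+k)-\alpha(i)\big)\big(1-2\sigma(i)\big)=-k/L .
\]
By \eqref{flux}, we may replace $j_{ke}(i,y)$ in these terms by $(1-2\sigma(i))\,\zeta_s(i,y)(1-\zeta_s(i+k,y))$, with a total error of at most $CL^{-1}\sum_y\beta(y)d_s(y)$. After this replacement, the sum over $i$ and $y$ has conditional expectation $-k/2+O(1/L)$ given $\eta_0$. Dynkin's formula, with \eqref{drift}, \eqref{laplace} and \eqref{kruzhkov}, now gives
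\begin{equation}\label{decrease}
\E\big[1_{F_L}(V_T-V_0)\big]\le-\tfrac12m_1T\,\P(F_L)+CTL^{-7/30}+CT^2/L .
\end{equation}

To bound $V_s$, let $M_y$ be the maximum over intervals $I$ of $\big|\sum_{i\in I}\alpha(i)(\frac12-\zeta_s(i,y))\big|$. Splitting the column $y$ into the runs of $\eta_s$, we see that its contribution to $|V_s|$ is at most $\beta(y)(1+D_{e,\tau+s}(y))M_y$. It is also at most $C\beta(y)L^{11/10}$. By Hoeffding's inequality and a union bound,
\[
\P\big(M_y>L^{3/5}\,\big|\,\eta_0\big)\le CL^{11/5}\exp(-cL^{1/10}).
\]
It follows that $\E[1_{F_L}|V_s|]\le CL^{3/5}$ for $s\in\{0,T\}$. Substitute this in \eqref{decrease} and divide by $T$.
\end{proof}

For a field $\ell$, let $W(\ell)$ be the number of $i\in\Z$ with $1\{\ell(ie)>0\}\ne1\{i>0\}$.

\begin{proposition}\label{tight}
The laws of $W(\ell_\tau)$ and of $\ell_\tau(0)$ are tight along every sequence $\lambda\to0$.
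\end{proposition}

\begin{proof}
Suppose that $F_L$ fails and that $\sigma$ has at most $L^{1/10}$ runs. Call a run \emph{long} if its length exceeds $L$. The first run is an infinite run of holes, and the last is an infinite run of particles. If some long run of particles preceded some long run of holes, there would be such a pair with no long run in between, and $F_L$ would occur. Hence all long runs of holes precede all long runs of particles.

Let $i_0$ be the last site of the last long run of holes. Then $\sigma$ differs from $1\{i>i_0\}$ only on short runs, so at no more than $L^{11/10}$ sites. This gives $|i_0|\le|H_\tau(0)|+L^{11/10}+1$, and therefore
\[
W(\ell_\tau)\le|H_\tau(0)|+2L^{11/10}+1 .
\]
By Proposition~\ref{activity}, Corollary~\ref{variance} and Lemma~\ref{front},
\[
\P\big(W(\ell_\tau)>4L^{11/10}\big)\le CL^{-1/15}\qquad\text{whenever }\lambda\le L^{-2/3}.
\]
This proves the first claim. For the second, note that $\P(\ell_\tau(0)>i)=\P(\sigma(-i)=1)$ and $\P(\ell_\tau(0)\le-i)=\P(\sigma(i)=0)$. Averaging over $1\le i\le R$ gives
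\[
\P(|\ell_\tau(0)|>R)\le2\,\E\min\{1,W(\ell_\tau)/R\}. \qedhere
\]
\end{proof}

\subsection{Stationary label fields}\label{seclabel}

Let $\mathcal I$ be the set of laws on $[-\infty,\infty]^{\Z^d}$ which are stationary for the sorting process and invariant under all the $S_x$. It is convex, compact and metrizable. Put $B_k=\{1,\dots,2^k\}^{d-1}$.

\begin{proposition}\label{labels}
There is an extreme point $\nu$ of $\mathcal I$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $\ell$ is real-valued and $W(\ell)<\infty$. Also, $\E_\nu|\ell(z)-\ell(0)|<\infty$ for all $z$.
\item[(b)] Almost surely, for all $a<b$,
\[
\lim_{k\to\infty}\frac1{|B_k|}\sum_{y\in B_k}n_y(a,b)=b-a .
\]
\item[(c)] $\E_\nu\,n_y(a,b)=b-a$ for all $y$ and all $a<b$. In particular, the law of each $\ell(x)$ has no atoms.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_0$ be a weak limit of the laws of $\ell_\tau$ along a sequence $\lambda\to0$. Then $\nu_0\in\mathcal I$ (Appendix~\ref{graphical}). By \eqref{count}, $\P(a<\ell_\tau(x)\le b)\le b-a$, so under $\nu_0$ no label has an atom at a real value. Hence the joint law of finitely many indicators $1\{\ell_\tau(x)>a\}$ converges. Proposition~\ref{tight}, Lemma~\ref{gradient} and Fatou's lemma now show that $\nu_0$ satisfies (a).

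Let $n^R_y(a,b)$ count only the sites with $|\ip xv|\le R$. For any real-valued field whose law is invariant under the $S_x$,
\begin{equation}\label{truncation}
\E\big[n_y(a,b)-n^R_y(a,b)\big]\le(b-a+1)\,\P\big(|\ell(0)|\ge R-|a|-|b|\big).
\end{equation}
By \eqref{count} and Corollary~\ref{variance}, the field $\ell_\tau$ satisfies
\[
\E\,\Big|\frac1{|B_k|}\sum_{y\in B_k}n_y(a,b)-(b-a)\Big|\le C|B_k|^{-1/2}.
\]
Tightness and \eqref{truncation} allow us to pass to the limit $\nu_0$ in this inequality. The right side is summable in $k$. So (b) holds under $\nu_0$ for rational $a,b$, and then for all $a,b$ by monotonicity.

By Choquet's theorem, $\nu_0$ is a mixture of extreme points of $\mathcal I$. Almost all of them satisfy (a) and (b). Let $\nu$ be one which does.

For (c), put $\chi(x)=1\{a<\ell(x)\le b\}$, and apply stationarity to $\sum_{|i|\le R}\chi(i,y)$. The arrows along the axis contribute only near the two ends of the sum, and the others contribute $\sum_{|i|\le R}\Delta\chi(i,y)$. Since $\E_\nu\chi$ is summable along each column, letting $R\to\infty$ shows that $y\mapsto\E_\nu\,n_y(a,b)$ is $Q$-harmonic. It is bounded by \eqref{truncation}, and bounded harmonic functions of an irreducible random walk on $\Z^{d-1}$ are constant \cite{cd}. Again by \eqref{truncation}, the $n_y(a,b)$ are uniformly integrable, so (b) identifies the constant as $b-a$.
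\end{proof}

From now on $\nu$ is fixed, and we define
\[
\mu_\theta:=\text{the law of }1\{\ell>\theta\}\text{ under }\nu .
\]

\subsection{Extremality and classification}\label{secext}

Let $(P_t)_{t\in\R}$ be a measurable family of laws of a pair of configurations $(\eta,\zeta)$, with expectations $\E_t$. We call it \emph{covariant} if, for almost every $t$, the law $P_t$ is stationary for the coupled process and $T_xP_t=P_{t+\ip xv}$ for all $x$. Limits as $t\to\pm\infty$ are taken outside a null set.

\begin{lemma}\label{order}
Let $v\ne0$ be arbitrary, and let $(P_t)$ be covariant.
\begin{enumerate}
\item If there are numbers $j^\pm$ such that $\E_t\,j_z(0)\to j^\pm$ as $t\to\pm\infty$ for every $z\in\supp p$, then $(j^--j^+)\ip mv\ge0$.
\item If $\E_t\,u(0)\to0$ as $|t|\to\infty$, then $P_t(\eta\le\zeta\text{ or }\zeta\le\eta)=1$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
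Put $J_z(t)=\E_t\,j_z(0)$. Stationarity applied to $u(0)$ gives, for almost every $t$,
\[
\sum_zp(z)\big(J_z(t-\ip zv)-J_z(t)\big)=2\sum_zp(z)\,\E_t\,o_z(0).
\]
Under the first hypothesis, integrating over $[-R,R]$ and letting $R\to\infty$ yields
\[
(j^--j^+)\ip mv=2\sum_zp(z)\int_\R\E_t\,o_z(0)\,dt .
\]
This proves the first claim. The second hypothesis implies the first one with $j^\pm=0$. So for almost every $t$ we have $\E_t\,o_z(x)=0$ for all $x$ and all $z\in\supp p$, and Lemma~\ref{opposite} applies.
\end{proof}

\begin{lemma}\label{joining}
Let $(\mu^t)$ be the family of a stationary $v$-profile measure, for any $v\neq0$. Let $\kappa$ be a stationary law of the sorting process which is invariant under all the $S_x$. Then there is a measurable family $(Q_t)$ such that, for almost every $t$, $Q_t$ is a stationary coupling of $\mu^t$ and $\kappa$, and $(T_x\times S_x)Q_t=Q_{t+\ip xv}$ for all $x$. The same holds with $T_x$ in place of $S_x$.
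\end{lemma}

\begin{proof}
Let $Q_{t,\lambda}$ be the law at time $\tau$ of the coupled process started from $\mu^t\otimes\kappa$. The measure $dt\,Q_{t,\lambda}$ lives on the product of $\R$ with a compact metric space. It is invariant under $(t,\eta,\ell)\mapsto(t+\ip xv,T_x\eta,S_x\ell)$, and it projects to $dt\,\mu^t$ and to $dt\,\kappa$. A vague limit along a sequence $\lambda\to0$ has the same properties, and it is invariant under the dynamics by Appendix~\ref{graphical}. Disintegrate it over $t$.
\end{proof}

We will use the following observation twice. Let $\ell$ be real-valued, and let $A\subseteq\Z^d$ be neither empty nor all of $\Z^d$. Suppose that $A$ is comparable under inclusion with $\{\ell>s\}$ for a dense set of $s$. Then $g=\inf_A\ell$ is finite and
\begin{equation}\label{sandwich}
\{\ell>g\}\subseteq A\subseteq\{\ell\ge g\}.
\end{equation}
Indeed, for $s>g$ in the dense set, $A$ is not contained in $\{\ell>s\}$, so it contains it.

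\begin{proposition}\label{extremal}
Every stationary law of the sorting process which is bounded by a constant multiple of $\nu$ is equal to $\nu$.
\end{proposition}

\begin{proof}
By Lemma~\ref{invariant}, it suffices to show the following: if $h$ is bounded and $h(\ell_s)=h(\ell_0)$ almost surely for each $s$ in the process started from $\nu$, then $h$ is $\nu$-almost surely constant.

Start two fields independently from $\nu$, and run them with the same arrows. Let $(X,X',\ell,\ell')$ be a limit in law of $(h(\ell_0),h(\ell'_0),\ell_\tau,\ell'_\tau)$ along a sequence $\lambda\to0$. Then $X$ and $X'$ are independent. The law of $(h(\ell_0),\ell_\tau)$ is that of $(h(\ell_0),\ell_0)$ for every $\lambda$, so $X=h(\ell)$, and likewise $X'=h(\ell')$. The law of $(\ell,\ell')$ is stationary, is invariant under the $S_x$, and has both marginals equal to $\nu$. We claim that $\ell=\ell'$. This gives $X=X'$, so that $X$ is constant.

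For a fixed $a\in\R$, the laws of $(1\{\ell+t>a\},1\{\ell'+t>0\})$ form a covariant family which satisfies the second hypothesis of Lemma~\ref{order}. So these two configurations are almost surely ordered for almost every $t$. The family is weakly continuous by Proposition~\ref{labels}(c), so this holds for every $t$. Hence, almost surely, $\{\ell>s\}$ and $\{\ell'>s'\}$ are comparable for all rational $s,s'$.

By Proposition~\ref{labels}(b), the range of $\ell'$ is dense in $\R$. So \eqref{sandwich} provides, for each rational $s$, a real number $g(s)$ with
\[
\{\ell>g(s)\}\subseteq\{\ell'>s\}\subseteq\{\ell\ge g(s)\}.
\]
Compute the mean number per column of sites with $s<\ell'\le s'$, using Proposition~\ref{labels}(b) once for $\ell'$ and once for $\ell$. We find $g(s')-g(s)=s'-s$. Therefore $\ell-\ell'$ is a random constant $Y$, the same at all sites.

The event $\{Y>0\}$ is preserved by the dynamics and by the $S_x$. Suppose that it has positive probability. Conditionally on it, the laws of $\ell$ and of $\ell'$ belong to $\mathcal I$ and are bounded by a multiple of $\nu$. Since $\nu$ is an extreme point of $\mathcal I$, both equal $\nu$. This is impossible, because $\ell(0)>\ell'(0)$ on this event. The event $\{Y<0\}$ is excluded in the same way.
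\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence and item 2.} Let $v=(1,w)$. The measures $\mu_\theta$ are stationary and stochastically decreasing in $\theta$, and $T_x\mu_\theta=\mu_{\theta-\ip xv}$. By Proposition~\ref{labels}(c) they are distinct and depend continuously on $\theta$. They tend to the full and the empty configuration as $\theta\to-\infty$ and $\theta\to+\infty$. So each $\mu_\theta$, and each mixture of them, is a stationary $v$-profile measure.

Item 2 holds for $\theta=0$ and the column $0$ because $W<\infty$. It extends to all $\theta$ because the $n_0(a,b)$ are finite, and to all columns by translation.

\emph{Non-existence.} Let $\mu$ be a stationary $v$-profile measure, for an arbitrary $v\ne0$. By Lemma~\ref{joining}, there is a covariant family coupling $\mu^t$ with the Bernoulli$(\frac12)$ measure. By \eqref{flux}, it satisfies the first hypothesis of Lemma~\ref{order} with $j^\pm=\mp\frac14$. Hence $\ip mv\ge0$.

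If $\ip mv=0$, then $\mu$ is invariant under $T_e$. So the arrows along the axis contribute nothing to the stationarity equation for the density. The density is then a bounded $Q$-harmonic function of $y$, hence constant \cite{cd}. This contradicts the definition of a profile measure.

\emph{Item 3.} Let $h\mu_\theta$ be a stationary probability measure with $h$ bounded. By Lemma~\ref{invariant}, $h(1\{\ell_s>\theta\})=h(1\{\ell_0>\theta\})$ almost surely in the process started from $\nu$. By the same lemma, $h(1\{\ell>\theta\})\,\nu$ is stationary, and Proposition~\ref{extremal} gives $h=1$. So $\mu_\theta$ is extremal.

\emph{Item 4.} Let $\mu$ be a stationary $v$-profile measure, and let $(Q_t)$ couple $\mu^t$ with $\nu$ as in Lemma~\ref{joining}. For each rational $a$, apply the second part of Lemma~\ref{order} to the laws of $(\eta,1\{\ell+t>a\})$ under $Q_t$. For almost every $t$, the set $\{\eta=1\}$ is then $Q_t$-almost surely comparable with $\{\ell>s\}$ for a dense set of $s$. A profile measure gives no mass to the two constant configurations. So by \eqref{sandwich} there is a real random variable $\Theta$ with
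\[
1\{\ell>\Theta\}\le\eta\le1\{\ell\ge\Theta\}.
\]
These inequalities determine $\Theta$, since the range of $\ell$ is dense, and they are preserved by the dynamics. Thus $\Theta$ is constant in time. Conditionally on any event $\{\Theta\in B\}$ of positive probability, the law of $\ell$ is stationary, and so it equals $\nu$ by Proposition~\ref{extremal}. In other words, $\Theta$ is independent of $\ell$. As the labels have no atoms, $\eta=1\{\ell>\Theta\}$ almost surely.

We have shown that $\mu^t=\int\mu_\theta\,\pi_t(d\theta)$ for almost every $t$. Let $t\to0$ along a sequence of such values for which $\pi_t$ converges on $[-\infty,\infty]$. Then $\mu=\int\mu_\theta\,\pi(d\theta)$, where $\mu_{\pm\infty}$ are the point masses at the constant configurations. Since $\mu$ does not charge these, $\pi$ is carried by $\R$.

\emph{Item 5.} Let $\mu$ be a stationary product measure with densities $\rho(x)$, and let $z\in\supp p$ be off the axis. Consider
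\[
g(\eta)=\big(\eta(x)-\rho(x)\big)\big(\eta(x+z)-\rho(x+z)\big).
\]
By independence, an arrow touching only one of the two sites contributes zero to $\int\gen g\,d\mu$. The two arrows between them act as an exchange at rate $p(z)$. Hence
\[
0=\int\gen g\,d\mu=-p(z)\big(\rho(x+z)-\rho(x)\big)^2 .
\]
So $\rho$ is periodic with period $z$, which for a $v$-profile measure forces $\ip zv=0$. Finally, the projections $\bar z$ of these $z$ span $\R^{d-1}$, so the equations $\ip zv=0$ have at most one solution $v=(1,w)$.
\end{proof}

\section{Further examples}\label{examples}

\subsection{The nearest-neighbor process}

Let $p(e)=a$ and $p(-e)=b$ with $a>b\ge0$, and let $p=\gamma>0$ on the other unit vectors. This is the driven lattice gas of \cite{kls}, with no interaction other than exclusion. For $w=0$ and $b>0$ there are the classical reversible product measures, with $\rho(i,y)/(1-\rho(i,y))$ proportional to $(a/b)^i$. Theorem~\ref{main} gives all the other directions.

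\begin{corollary}
For every $d\ge2$ and every $w\ne0$, this process has a one-parameter family of extremal stationary measures which are $(1,w)$-profile measures. None of them is a product measure.
\end{corollary}

Although these measures are not explicit, the mean number of particle-hole boundaries in a column can be computed. It grows quadratically with the slope.

\begin{proposition}
For the nearest-neighbor process and $v=(1,w)$,
\[
\int_0^1\sum_{i\in\Z}\mu_\theta\big(\eta(ie)\ne\eta(ie+e)\big)\,d\theta=\frac{a+b+2\gamma\|w\|_2^2}{a-b}.
\]
\end{proposition}

\begin{proof}
Put $G_z=\E_\nu|\ell(z)-\ell(0)|$, so that $G_z=G_{-z}$ and the left side is $G_e$. Put $I_z(t)=\nu(\ell(0)>t\ge\ell(z))$. The variable $\ell(z)-\ell(0)$ is integrable, and $\ell(z)$ has the law of $\ell(0)+\ip zv$. So its mean is $\ip zv$, and $\int I_z=\frac12(G_z-\ip zv)$.

Stationarity of $\nu(\ell(0)>t)$ reads $\sum_zp(z)\big(I_z(t+\ip zv)-I_z(t)\big)=0$. Integrating over $t\le s$ and then over $s\in\R$ gives $\sum_zp(z)\ip zv\int I_z=0$. This is the identity $(a-b)G_e=\sum_zp(z)\ip zv^2$.
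\end{proof}

\subsection{Diagonal jumps}

In the plane, add to the previous kernel the jumps $\pm(1,1)$, with equal positive rates. The jumps off the axis now span $\R^2$. By Theorem~\ref{main}, this process has stationary profile measures for an open half-circle of directions, and not one of them is a product measure.

\appendix

\section{A short review of couplings and invariance}\label{appendix}

\subsection{The graphical construction}\label{graphical}

The label at $(x,t)$ depends only on the initial labels at the sites which can be reached by going back in time and crossing arrows in either direction. The expected number of such paths with $k$ arrows is $(\Lambda t)^k/k!$, where $\Lambda=2\sum_zp(z)$. So the probability that one of them reaches distance $s$ is at most $e^{Ct-cs}$.

It follows that the process is well defined, and that each label is almost surely a continuous function of finitely many initial labels. In particular the process is Feller. The label at $(x,t)$ is one of these initial labels, which gives the first bound in \eqref{tails}. The second follows by treating $\tau\le c's$ and $\tau>c's$ separately, for a small constant $c'$.

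The laws of $\tau$ and $\tau+s$ differ by at most $\lambda s$ in total variation. By the Feller property, every weak limit of the laws at time $\tau$, as $\lambda\to0$, is stationary. All of this applies equally to finitely many coupled fields.

\subsection{Invariant functions}

The next lemma is classical. Versions for general Markov categories are proved by Ensarguet and Perrone \cite[Sections 3.1 and 3.3]{ep}.

\begin{lemma}\label{invariant}
Let $(X_s)$ be a stationary Markov process with one-time law $\kappa$, and let $h\ge0$ be bounded and measurable. Then $h\kappa$ is stationary if and only if $h(X_s)=h(X_0)$ almost surely for each $s$.
\end{lemma}

\begin{proof}
Stationarity of $h\kappa$ means that $\E[h(X_0)g(X_s)]=\E[h(X_s)g(X_s)]$ for all $s$ and all bounded $g$. This clearly holds if $h(X_s)=h(X_0)$. Conversely, taking $g=h$ gives $\E(h(X_s)-h(X_0))^2=0$.
\end{proof}

\subsection{Opposite discrepancies}

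The following argument is due to Liggett, see \cite{coupling} and \cite[Section VIII.3]{ips}.

\begin{lemma}\label{opposite}
Let $P$ be a stationary law for a coupled pair of configurations. If $P(o_z(x)=1)=0$ for all $x$ and all $z\in\supp p$, then $P(\eta\le\zeta\text{ or }\zeta\le\eta)=1$.
\end{lemma}

\begin{proof}
By stationarity, if a local pattern has positive probability, then so does every pattern obtained from it by applying finitely many arrows within its domain. By irreducibility, any two sites are the ends of a self-avoiding path $x_0,\dots,x_k$ with steps in $\supp p$. We show by induction on $k$ that the ends almost surely do not carry opposite discrepancies. The case $k=1$ is the hypothesis.

Let $k\ge2$, and consider a pattern on the path with opposite discrepancies at the ends. A discrepancy in the interior would be opposite to one of them, so by induction we may assume that there is none. Apply arrows in the interior until the common holes precede the common particles. If $x_1$ is now a hole, the arrow $x_0\to x_1$ moves a discrepancy to $x_1$. Otherwise $x_{k-1}$ is a particle, and the arrow $x_{k-1}\to x_k$ moves a discrepancy to $x_{k-1}$. In both cases we reach a pattern of probability zero.
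\end{proof}

\end{document}
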